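\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}

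\begin{document}

\title{Non-aspherical picture spaces of gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the classifying space of the $\tau$-cluster morphism category of a finite-dimensional algebra need not be a $K(\pi,1)$. Over any field and for any $d\geq 2$, there is a gentle algebra of finite global dimension for which $\pi_d$ of this space has $\ZZ$ as a direct summand. A variant of the construction gives a non-aspherical example with five simple modules. We also construct algebras of rank $n$ whose picture groups have cohomological dimension at least $n^2/9$, although their picture spaces have dimension $n$. Our tool is a representation of the $\tau$-cluster morphism category by unitriangular matrices attached to uniserial modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

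Picture groups were introduced by Igusa, Todorov and Weyman \cite{ITW16} to encode the semi-invariant pictures of Dynkin quivers. In order to compute their cohomology, Igusa and Todorov \cite{IT17} defined the cluster morphism category of a hereditary algebra, and proved that in finite type its classifying space is a $K(\pi,1)$ for the picture group. Using the $\tau$-tilting theory of Adachi, Iyama and Reiten \cite{AIR14} and the reduction of Jasso \cite{J15}, Buan and Marsh \cite{BM21} extended the category to $\tau$-tilting finite algebras. Buan and Hanson \cite{BH23} and B{\o}rve \cite{B21} then extended it to all finite-dimensional algebras. For descriptions by $g$-vector fans and by torsion classes, see \cite{STTW23} and \cite{K24}.

Thus every finite-dimensional algebra $A$ has a \emph{$\tau$-cluster morphism category} $\fW(A)$. Its classifying space $X(A)$ is the \emph{picture space} of $A$, and in this paper the \emph{picture group} $G(A)$ is the fundamental group of $X(A)$. The dimension of $X(A)$ is the \emph{rank} $|A|$, that is, the number of simple $A$-modules up to isomorphism. Much of the work on $\fW(A)$ is directed at the following question.

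\medskip
{\bf (K): Is the picture space of every finite-dimensional algebra a $K(\pi,1)$?}
\medskip

Let us review the earlier results. Besides hereditary algebras of finite type, the answer is positive for tame hereditary algebras whose tubes have rank at most two \cite{IT22} and for Nakayama algebras \cite{HI21a}. Further cases are obtained in \cite{HI21b,BaH22,K25}. The usual method is a criterion of Igusa \cite{I14}. The picture space is a cube complex, and it is locally CAT(0), hence aspherical, if $\fW(A)$ has a faithful functor to a group and satisfies certain pairwise compatibility conditions. Faithful functors to groups exist over finite fields and in characteristic zero \cite{BHK25}. Pairwise compatibility can fail, even for representation-finite gentle algebras \cite{HI21b}, but this only shows that one particular metric is not locally CAT(0). To the best of our knowledge, no picture space was known to have a non-zero higher homotopy group.

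Our main result answers {\bf (K)} in the negative, already for gentle algebras, and shows that the failure occurs in every degree.

\begin{theorem}[Theorem \ref{thm:gentle}]
Over any field and for any $d\geq2$, there is a gentle algebra $A$ of rank $2d+3$, with acyclic quiver, such that $\ZZ$ is a direct summand of $\pi_d(X(A))$. There is also a quadratic monomial algebra of rank $d+3$ with this property.
\end{theorem}

One might still hope that $G(A)$ has some other classifying space of dimension $|A|$. Our second result excludes this.

\begin{theorem}[Theorem \ref{thm:cd}]
Over any field and for any $r\geq 2$, there is a monomial algebra of rank $3r$, with radical cube zero, whose picture group contains $\ZZ^{r^2}$. In particular, the cohomological dimension of picture groups has no linear bound in terms of the rank.
\end{theorem}

Our algebras are $\tau$-tilting infinite and not hereditary. So the theorems make no claim about the $\tau$-tilting finite case, which is the setting of \cite{HI21a,HI21b}, or about the hereditary case.

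The spheres come from missing cubes. Take $d+1$ bricks with no morphisms and no extensions between them, such that any $d$ of them generate an object of $\fW(A)$, whereas all of them together do not. (Functorially finite wide subcategories which are not objects of $\fW(A)$ go back to an example of Asai \cite{A20}, see \cite{BH23}.) Then the boundary of a $(d+1)$-cube maps to $X(A)$. The difficulty is that this sphere could be filled by other cells, and we prove that it is not by constructing a cocycle on a covering space. The covering is defined by integer matrices which record the subquotients of two uniserial modules lying in a torsion class. These matrices are an elementary form of the Hall algebra identity for torsion pairs \cite{R03,Br17}. Hall algebras are also the source of the functors in \cite{BHK25}.

Section \ref{sec:prelim} recalls the category $\fW(A)$. In Section \ref{sec:main}, the first two subsections construct the cubes and the matrices, and Subsection \ref{sub:criterion} gives a criterion for non-asphericity. The two theorems are proved in Subsections \ref{sub:gentle} and \ref{sub:cd}.

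\section{Preliminaries}\label{sec:prelim}

Algebras are basic and finite-dimensional over an arbitrary field $k$, and $\md A$ is the category of finite-dimensional right $A$-modules. Paths are read from left to right. For a vertex $v$ we put $P_v=e_vA$ and $Y_v=Ye_v$. A path $p$ from $s$ to $t$ gives a map $P_t\to P_s$, and applying $\Hom(-,Y)$ to this map gives the action $Y_s\to Y_t$ of $p$.

For classes of modules $\cC$ and $\cD$, we write $\cC*\cD$ for the class of modules $Y$ having a submodule $Y'\in\cC$ with $Y/Y'\in\cD$. The class $\Filt\cC$ consists of the modules with a finite filtration whose factors lie in $\cC$, and $\Fac U$ consists of the quotients of finite direct sums of copies of $U$. A \emph{brick} is a module whose endomorphism ring is a division ring. A subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions.

\subsection{Perpendicular subcategories}

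A \emph{$\tau$-rigid pair} $(U,P)$ consists of a module $U$ and a projective module $P$ with $\Hom(U,\tau U)=0=\Hom(P,U)$. Pairs are always basic and are taken up to isomorphism. For such a pair, $\Fac U$ is a torsion class, whose torsion-free modules are the $Y$ with $\Hom(U,Y)=0$; see \cite{AIR14}. We write $f_UY$ for the torsion-free quotient of a module $Y$. The subcategories
\[
J(U,P)=\{Y\in\md A\mid \Hom(U,Y)=\Hom(Y,\tau U)=\Hom(P,Y)=0\}
\]
are called \emph{$\tau$-perpendicular}.

If $\partial\colon R_1\to R_0$ is a minimal projective presentation of a module $U$, then by \cite[Proposition 2.4]{AIR14} there is an exact sequence
\begin{equation}\label{eq:AR}
0\to\Hom(U,Y)\to\Hom(R_0,Y)\xrightarrow{\partial^*}\Hom(R_1,Y)\to D\Hom(Y,\tau U)\to0
\end{equation}
for every $Y$, where $D$ is the $k$-dual. Hence, for a $\tau$-rigid pair $(U,P)$, the function
\[
\theta(Y)=\dim\Hom(U,Y)-\dim\Hom(Y,\tau U)-\dim\Hom(P,Y)
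\]
is additive on short exact sequences. It vanishes on $J(U,P)$. The next lemma is known \cite{BST19,Y18}.

\begin{lemma}\label{lem:numerical}
A module $Y$ lies in $\Fac U$ if and only if $\theta(Y')>0$ for every non-zero quotient $Y'$ of $Y$.
\end{lemma}
\begin{proof}
A non-zero $Y'\in\Fac U$ has $\Hom(U,Y')\neq0$ and $\Hom(Y',\tau U)=0=\Hom(P,Y')$, so $\theta(Y')>0$. If $Y\notin\Fac U$, then $f_UY$ is a non-zero quotient with $\theta(f_UY)\leq0$.
\end{proof}

\subsection{The \texorpdfstring{$\tau$}{tau}-cluster morphism category}

The subcategory $J(U,P)$ is wide, and it is equivalent to $\md\Lambda$ for an algebra $\Lambda$ of rank $|A|-|U|-|P|$, where $|U|$ counts indecomposable summands \cite{J15,DIRRT23}. So the above notions make sense inside any $\tau$-perpendicular subcategory $\cW$. We write $J_\cW(U,P)$ for the perpendicular subcategory of a $\tau$-rigid pair of $\cW$. We use the following results.

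\begin{proposition}[\cite{BM21,BH23}]\label{prop:BH}
Let $\cW$ be a $\tau$-perpendicular subcategory of $\md A$, let $(U,P)$ be a $\tau$-rigid pair of $\cW$, and put $\cW'=J_\cW(U,P)$.
\begin{enumerate}[\rm(1)]
\item $\cW'$ is a $\tau$-perpendicular subcategory of $\md A$.
\item There is a reduction bijection $(U',P')\mapsto(V,Q)$ from the $\tau$-rigid pairs of $\cW$ having $(U,P)$ as a direct summand to the $\tau$-rigid pairs of $\cW'$. It satisfies $V=f_UU'$ and $J_{\cW'}(V,Q)=J_\cW(U',P')$.
\end{enumerate}
\end{proposition}

\begin{definition}[\cite{BM21,BH23}]
The objects of the category $\fW(A)$ are the $\tau$-perpendicular subcategories of $\md A$. A morphism $\varphi\colon\cW\to\cW'$ is a $\tau$-rigid pair $(U,P)$ of $\cW$ with $J_\cW(U,P)=\cW'$. If $\psi=(V,Q)$ has source $\cW'$, then $\psi\circ\varphi$ is the pair $(U',P')$ of $\cW$ which reduces to $(V,Q)$. The \emph{picture space} $X(A)$ is the geometric realization of the nerve of $\fW(A)$, and $G(A)=\pi_1(X(A),0)$.
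\end{definition}

Every object has a morphism to the zero subcategory, so $X(A)$ is connected. A non-identity morphism lowers the rank, and there are chains which lower it by one at each step, so $\dim X(A)=|A|$.

For a morphism $\varphi=(U,P)$ with source $\cW$, we put
\[
\cT(\varphi)=\cW\cap\Fac U.
\]
This is a torsion class of $\cW$. It behaves as follows under composition; compare \cite{K24}.

\begin{lemma}\label{lem:composition}
For morphisms $\varphi\colon\cW\to\cW'$ and $\psi\colon\cW'\to\cW''$, we have
\[
\Hom(\cT(\varphi),\cT(\psi))=0\quad\text{and}\quad\cT(\psi\circ\varphi)=\cT(\varphi)*\cT(\psi).
\]
\end{lemma}
\begin{proof}
We work inside $\cW$, with $\varphi=(U,P)$, $\psi=(V,Q)$ and $\psi\circ\varphi=(U',P')$. The first equality follows from $\Hom(U,\cW')=0$. Both $U$ and $V$ are quotients of $U'$, so the torsion class $\cT(\psi\circ\varphi)$ contains $\cT(\varphi)*\cT(\psi)$.

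Conversely, let $Y\in\cT(\psi\circ\varphi)$. Then $f_UY\in\Fac U'$. Since $\Hom(U',\tau U)=0=\Hom(P,U')$, it follows that $f_UY\in\cW'$. Every map from $U'$ to $f_UY$ factors through $f_UU'=V$, so $f_UY\in\cT(\psi)$. Thus $Y\in\cT(\varphi)*\cT(\psi)$.
\end{proof}

\subsection{Gentle algebras}

A bound quiver algebra is \emph{gentle} if its ideal of relations is generated by paths of length two, each vertex has at most two incoming and at most two outgoing arrows, and the following holds. For each arrow $a$, among the paths $ab$ of length two at most one is zero and at most one is non-zero, and likewise among the paths $ba$.

In any monomial algebra, a non-zero path $p=a_1\cdots a_m$ defines a uniserial module $M(p)$. It has a basis $y_0,\dots,y_m$ with $y_{i-1}a_i=y_i$, and all other products of a basis vector with an arrow are zero. Its composition factors, from top to socle, are the simple modules at the successive vertices of $p$.

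\section{Higher homotopy of picture spaces}\label{sec:main}

\subsection{Independent bricks}

We call a finite family of bricks $(B_i)_{i\in I}$ \emph{independent} if
\[
\Hom(B_i,B_j)=0=\Ext^1(B_i,B_j)\qquad\text{for all }i\neq j.
\]
For $I'\subseteq I$, put $\cW_{I'}=\Filt\{B_i\mid i\in I'\}$. There are no non-zero morphisms or extensions between $\Filt B_i$ and $\Filt B_j$ for $i\ne j$. So $\cW_{I'}$ is the product of the categories $\Filt B_i$ with $i\in I'$, and for disjoint subsets $I',I''$ we have
\begin{equation}\label{eq:disjoint}
\Hom(\cW_{I'},\cW_{I''})=0,\qquad\cW_{I'}*\cW_{I''}=\cW_{I'\cup I''}.
\end{equation}

\begin{lemma}\label{lem:signs}
Let $(B_i)_{i\in I}$ be independent, and assume that $\cW_I$ is $\tau$-perpendicular. For any disjoint subsets $I_+,I_0\subseteq I$, the subcategory $\cW_{I_0}$ is $\tau$-perpendicular, and there is exactly one morphism $\varphi\colon\cW_I\to\cW_{I_0}$ with $\cT(\varphi)=\cW_{I_+}$.
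\end{lemma}
\begin{proof}
The category $\cW_I$ is equivalent to the module category of a product of local algebras indexed by $I$. Over a local algebra there is a non-zero map between any two non-zero modules, so $\tau$-rigid modules are projective. Let $R_i$ be the projective cover of $B_i$ in $\cW_I$. The $\tau$-rigid pairs of $\cW_I$ are therefore the pairs $(\bigoplus_{i\in I_+}R_i,\bigoplus_{i\in I_-}R_i)$ with $I_+\cap I_-=\emptyset$. Such a pair has torsion class $\cW_{I_+}$ and perpendicular subcategory $\cW_{I\setminus(I_+\cup I_-)}$.
\end{proof}

The hypothesis of this lemma will be checked by the following test.

\begin{lemma}\label{lem:test}
Let $B$ be the quotient of $A$ by the ideal generated by an idempotent. Let $\partial\colon R_1\to R_0$ be a minimal projective presentation of a $B$-module, such that
\begin{equation}\label{eq:rigid}
\Hom_B(R_1,R_0)=\End_B(R_0)\circ\partial+\partial\circ\End_B(R_1).
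\end{equation}
Let $Y_1,\dots,Y_m$ be non-zero $B$-modules. Assume that each $\Hom(\partial,Y_i)$ is bijective, and that $\Hom(\partial,Y)$ is not bijective for any non-zero proper submodule $Y$ of a $Y_i$. Then $\Filt\{Y_1,\dots,Y_m\}$ is a $\tau$-perpendicular subcategory of $\md A$.
\end{lemma}
\begin{proof}
A Serre subcategory of a module category has the form $J(0,P)$. By Proposition \ref{prop:BH}(1), Serre subcategories of $\tau$-perpendicular subcategories are therefore $\tau$-perpendicular. In particular, this holds for $\md B$.

Let $U$ be the cokernel of $\partial$. A map $R_1\to U$ lifts to $R_0$, so by \eqref{eq:rigid} it factors through $\partial$. By \eqref{eq:AR}, $U$ is a $\tau$-rigid $B$-module, and $J_{\md B}(U,0)$ consists of the $B$-modules $Y$ for which $\Hom(\partial,Y)$ is bijective. This subcategory is $\tau$-perpendicular in $\md A$. The $Y_i$ are simple objects of it, so $\Filt\{Y_1,\dots,Y_m\}$ is a Serre subcategory of it.
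\end{proof}

\subsection{Matrices from uniserial modules}

Let $L$ be a uniserial module with submodules $L=L_0\supset L_1\supset\dots\supset L_\ell=0$. Let $H_L$ be the group of lower unitriangular integer matrices with rows and columns indexed by $0,\dots,\ell$. For a class of modules $\cC$ which contains $0$ and is closed under isomorphisms, define $\mu_L(\cC)\in H_L$ by
\[
\mu_L(\cC)_{b,a}=\begin{cases}1&\text{if }a\leq b\text{ and }L_a/L_b\in\cC,\\0&\text{otherwise.}\end{cases}
\]
For example, writing $E_{b,a}$ for the matrix units,
\begin{equation}\label{eq:elementary}
\mu_L(\Filt Y)=\begin{cases}1+E_{\ell,0}&\text{if }Y\cong L,\\1&\text{if }Y\text{ is not a subquotient of }L.\end{cases}
\end{equation}

\begin{lemma}\label{lem:product}
If $\Hom(\cC,\cD)=0$, then $\mu_L(\cC*\cD)=\mu_L(\cC)\mu_L(\cD)$.
\end{lemma}
\begin{proof}
Let $a\leq b$ and $Y=L_a/L_b$. The $(b,a)$-entry of the product counts the submodules $Y'\subseteq Y$ with $Y'\in\cC$ and $Y/Y'\in\cD$. If $Y'$ and $Y''$ are two of them, then the maps $Y'\to Y/Y''$ and $Y''\to Y/Y'$ vanish, so $Y'=Y''$. Thus the entry is $1$ if $Y\in\cC*\cD$, and $0$ otherwise.
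\end{proof}

Put $\rho_L(\varphi)=\mu_L(\cT(\varphi))$. Lemmas \ref{lem:composition} and \ref{lem:product} give
\begin{equation}\label{eq:rho}
\rho_L(\psi\circ\varphi)=\rho_L(\varphi)\rho_L(\psi).
\end{equation}
In particular, multiplying these matrices along edge paths defines a homomorphism $G(A)\to H_L$.

\subsection{A criterion for non-asphericity}\label{sub:criterion}

\begin{theorem}\label{thm:criterion}
Let $d\geq2$, let $S_1,\dots,S_d$ be simple $A$-modules, and let $M$ and $N$ be uniserial $A$-modules. Assume the following.
\begin{enumerate}[\rm(1)]
\item The modules $M,S_1,\dots,S_d$ form an independent family of bricks.
\item For each $j$, the subcategory $\Filt(\{M\}\cup\{S_i\mid i\neq j\})$ is $\tau$-perpendicular.
\item Deleting all terms isomorphic to some $S_j$ from the sequence of composition factors of $N$ gives the sequence of composition factors of $M$.
\item $M$ is not a subquotient of $N$.
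\end{enumerate}
Then $\ZZ$ is a direct summand of $\pi_d(X(A))$.
\end{theorem}

We keep these assumptions throughout the subsection. The role of (3) is that an additive function which vanishes on all $S_j$ cannot distinguish $M$ from $N$. We first express this in terms of matrices.

Put $H=H_M\times H_N$, $\mu=(\mu_M,\mu_N)$ and $\rho=(\rho_M,\rho_N)$. Let $\ell$ and $\ell'$ be the lengths of $M$ and $N$. For $0\leq c\leq\ell'$, let $\sigma(c)$ be the number of composition factors of $N/N_c$ which are not among the $S_j$. By (3), $\sigma$ is a weakly increasing surjection onto $\{0,\dots,\ell\}$. Let $\iota(a)$ be the largest element of $\sigma^{-1}(a)$.

Define $H_0\subseteq H$ to be the set of pairs $(g,g')$ such that
\begin{enumerate}[\rm(i)]
\item $g'$ fixes the $c$-th standard column vector for each $c$ outside the image of $\iota$;
\item $g'_{\iota(b),\iota(a)}=g_{b,a}$ for all $a,b$.
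\end{enumerate}
The matrices satisfying (i) form a group. It acts on the quotient of $\ZZ^{\ell'+1}$ by the span of the vectors in (i), and (ii) says that $g'$ acts there as $g$. Hence $H_0$ is a subgroup of $H$. By (4) and \eqref{eq:elementary},
\begin{equation}\label{eq:outside}
\mu(\Filt M)=(1+E_{\ell,0},\,1)\notin H_0.
\end{equation}

\begin{lemma}\label{lem:key}
If $\varphi\colon\cW\to\cW'$ is a morphism with $S_1,\dots,S_d\in\cW'$, then $\rho(\varphi)\in H_0$.
\end{lemma}
\begin{proof}
Choose a morphism $\chi\colon\md A\to\cW$. The targets of $\chi$ and $\varphi\circ\chi$ contain all $S_j$, and $\rho(\varphi)=\rho(\chi)^{-1}\rho(\varphi\circ\chi)$. So we may assume that $\cW=\md A$.

Let $\varphi=(U,P)$, and let $\theta$ be its additive function. Then $\theta(S_j)=0$ for all $j$, and (3) gives
\begin{equation}\label{eq:theta}
\theta(N_c/N_{c'})=\theta(M_{\sigma(c)}/M_{\sigma(c')})\qquad\text{for }c\leq c'.
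\end{equation}

If $c$ is not in the image of $\iota$, then $c<\ell'$ and $N_c/N_{c+1}$ is one of the $S_j$. By Lemma \ref{lem:numerical}, no $N_c/N_{c'}$ with $c'>c$ lies in $\Fac U$. This proves (i).

Now let $a<b$. By the same lemma, $N_{\iota(a)}/N_{\iota(b)}\in\Fac U$ if and only if $\theta(N_{\iota(a)}/N_c)>0$ for all $c$ with $\iota(a)<c\leq\iota(b)$. The function $\sigma$ maps this range onto $\{a+1,\dots,b\}$. By \eqref{eq:theta}, the condition says that $\theta$ is positive on all non-zero quotients of $M_a/M_b$, that is, $M_a/M_b\in\Fac U$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
We construct a covering of $X(A)$, a cocycle on it, and a sphere on which the cocycle has value $\pm1$.

{\bf Step one: the covering.} Let $\widetilde\fW$ be the category whose objects are the pairs $(\cW,h)$ with $\cW\in\fW(A)$ and $h\in H$, and which has one morphism $(\cW,h)\to(\cW',h\rho(\varphi))$ for each $\varphi\colon\cW\to\cW'$ and each $h$. Composition is well defined by \eqref{eq:rho}. A morphism of $\fW(A)$ has a unique lift with a prescribed source, and a unique lift with a prescribed target. Thus the classifying space $\widetilde X$ of $\widetilde\fW$ is a covering space of $X(A)$, possibly disconnected.

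{\bf Step two: the cocycle.} For a morphism $\varphi$ of $\fW(A)$, put $\alpha_j(\varphi)=1$ if $S_j\in\cT(\varphi)$, and $\alpha_j(\varphi)=0$ otherwise. By Lemma \ref{lem:composition}, a simple module lies in $\cT(\psi\circ\varphi)$ if and only if it lies in $\cT(\varphi)$ or in $\cT(\psi)$, and it cannot lie in both. So $\alpha_j$ is a $1$-cocycle on the nerve of $\fW(A)$. We use the same symbol for its pullback to $\widetilde\fW$.

Define a $0$-cochain by $\kappa(\cW,h)=1$ if $h\in H_0$, and $\kappa(\cW,h)=0$ otherwise. Consider the integral $d$-cochain
\[
\omega=\kappa\smile\alpha_1\smile\dots\smile\alpha_d.
\]
Its coboundary is $\delta\kappa\smile\alpha_1\smile\dots\smile\alpha_d$. On a simplex
\[
(\cW^0,h_0)\xrightarrow{\varphi_0}(\cW^1,h_1)\xrightarrow{\varphi_1}\cdots\xrightarrow{\varphi_d}(\cW^{d+1},h_{d+1})
\]
this coboundary takes the value
\[
\bigl(\kappa(\cW^1,h_1)-\kappa(\cW^0,h_0)\bigr)\prod_{j=1}^d\alpha_j(\varphi_j).
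\]
If the product is non-zero, then $S_j\in\cT(\varphi_j)\subseteq\cW^j\subseteq\cW^1$ for every $j$. Lemma \ref{lem:key} gives $h_0^{-1}h_1=\rho(\varphi_0)\in H_0$, so the first factor vanishes. Therefore $\omega$ is a cocycle.

{\bf Step three: the sphere.} Put $B_0=M$ and $B_j=S_j$ for $1\leq j\leq d$. The subcategory $\cW_{\{1,\dots,d\}}$ is a Serre subcategory of $\md A$, so it is $\tau$-perpendicular. Together with (2) and Lemma \ref{lem:signs}, this shows that $\cW_I$ is $\tau$-perpendicular for every proper subset $I$ of $\{0,\dots,d\}$.

Let $\cP$ be the poset of non-zero vectors $\ve=(\ve_0,\dots,\ve_d)\in\{-1,0,1\}^{d+1}$, where $\ve\leq\ve'$ if $\ve'_i=\ve_i$ whenever $\ve_i\neq0$. These vectors are the barycentres of the proper faces of the cube $[-1,1]^{d+1}$. So the order complex $|\cP|$ is the barycentric subdivision of its boundary, which is a $d$-sphere. Put
\[
I_0(\ve)=\{i\mid\ve_i=0\},\qquad I_+(\ve)=\{i\mid\ve_i=1\}.
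\]
For $\ve\leq\ve'$, Lemma \ref{lem:signs} gives a unique morphism
\[
\varphi_{\ve,\ve'}\colon\cW_{I_0(\ve)}\to\cW_{I_0(\ve')}\quad\text{with}\quad\cT(\varphi_{\ve,\ve'})=\cW_{I_+(\ve')\setminus I_+(\ve)}.
\]
By Lemma \ref{lem:composition}, \eqref{eq:disjoint} and uniqueness, these morphisms form a functor $\cP\to\fW(A)$.

Put $h(\ve)=\mu(\cW_{I_+(\ve)})$. By \eqref{eq:disjoint} and Lemma \ref{lem:product}, we have $h(\ve')=h(\ve)\rho(\varphi_{\ve,\ve'})$. So the functor lifts to
\[
F\colon\cP\to\widetilde\fW,\qquad F(\ve)=(\cW_{I_0(\ve)},h(\ve)).
\]

{\bf Step four: the evaluation.} The fundamental cycle of $|\cP|$ is a sum, with signs $\pm1$, of all maximal chains $\ve^0<\dots<\ve^d$. Each step of such a chain changes exactly one coordinate. The cochain $F^*\omega$ has value $1$ on the chain if $h(\ve^0)\in H_0$ and, for each $1\leq j\leq d$, the $j$-th step changes the $j$-th coordinate from $0$ to $1$. Otherwise it has value $0$.

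The condition on the steps leaves two chains, which start at $(-1,0,\dots,0)$ and at $(1,0,\dots,0)$. For the first one, $h(\ve^0)=1\in H_0$. For the second one, $h(\ve^0)=\mu(\Filt M)\notin H_0$ by \eqref{eq:outside}. Hence $F^*\omega$ has value $\pm1$ on the fundamental cycle.

Choose a base point of $\widetilde X$ on this sphere. The Hurewicz map followed by evaluation of $\omega$ is then a surjective homomorphism $\pi_d(\widetilde X)\to\ZZ$. Since $d\geq2$, the group $\pi_d(\widetilde X)$ is abelian and is isomorphic to $\pi_d(X(A))$. The surjection splits, which proves the theorem.
\end{proof}

\subsection{Gentle algebras whose picture spaces are not aspherical}\label{sub:gentle}

Fix $d\geq2$. Let $Q_d$ be the quiver with vertices $v_0,\dots,v_{d+2},w_1,\dots,w_d$ and arrows
\begin{align*}
&a_i\colon v_i\to v_{i+1}\quad(0\leq i\leq d+1),\\
&c_j\colon v_j\to w_j,\qquad c'_j\colon w_j\to v_{j+1}\quad(1\leq j\leq d),\\
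&b\colon v_0\to v_1,\qquad b'\colon v_{d+1}\to v_{d+2}.
\end{align*}
Put $s=v_0$ and $t=v_{d+2}$. Every arrow occurs exactly once in exactly one of the two paths
\[
p=a_0a_1\cdots a_{d+1},\qquad q=b\,c_1c'_1\cdots c_dc'_d\,b'
\]
from $s$ to $t$. Let $A_d$ be the quotient of $kQ_d$ by all paths of length two which are not subpaths of $p$ or of $q$. Define $\overline A_d$ by the same rule, using the quiver obtained from $Q_d$ by identifying $v_1,\dots,v_{d+1}$ to a single vertex.

In both algebras, the non-zero paths of positive length are exactly the subpaths of $p$ and $q$, so both are finite-dimensional. The quiver $Q_d$ is acyclic. Each of $p$ and $q$ visits a vertex of $Q_d$ at most once, so $A_d$ is gentle.

\begin{example}
The algebra $A_2$ has the quiver
\[
\begin{tikzcd}[column sep=1.7em]
v_0\arrow[rr,shift left,"a_0"]\arrow[rr,shift right,"b"']&&
v_1\arrow[rr,"a_1"]\arrow[dr,"c_1"']&&
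v_2\arrow[rr,"a_2"]\arrow[dr,"c_2"']&&
v_3\arrow[rr,shift left,"a_3"]\arrow[rr,shift right,"b'"']&&v_4\\
&&&w_1\arrow[ur,"c'_1"']&&w_2\arrow[ur,"c'_2"']&&&
\end{tikzcd}
\]
and the relations $a_0c_1$, $ba_1$, $a_1c_2$, $c'_1a_2$, $a_2b'$ and $c'_2a_3$.
\end{example}

\begin{theorem}\label{thm:gentle}
Let $A$ be the gentle algebra $A_d$, of rank $2d+3$, or the quadratic monomial algebra $\overline A_d$, of rank $d+3$. Then $\ZZ$ is a direct summand of $\pi_d(X(A))$. In particular, $X(A)$ is not a $K(\pi,1)$.
\end{theorem}
\begin{proof}
We apply Theorem \ref{thm:criterion} with $M=M(p)$, $N=M(q)$, and $S_j$ the simple module at $w_j$. Condition (3) is clear from the vertices of $p$ and $q$. Condition (4) holds because $a_0$ acts as zero on $N$ but not on $M$.

We check (1). The top of the uniserial module $M$ occurs only once as a composition factor, so $M$ is a brick. The modules $M,S_1,\dots,S_d$ have pairwise disjoint supports, so there are no non-zero maps between them. There are no arrows between the vertices $w_i$, so $\Ext^1(S_i,S_j)=0$.

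Let $Y$ be an extension of $M$ by $S_j$, or of $S_j$ by $M$. Then $Y$ agrees with $M$ at the vertices $v_i$ and on the arrows between them. The space $Y_{v_j}$ is spanned by the images of the arrows $a_i$ ending at $v_j$, and $a_ic_j=0$ for all of these. Hence $c_j$ acts as zero on $Y$. The arrows $a_i$ starting at $v_{j+1}$ have zero common kernel on $Y_{v_{j+1}}$, and $c'_ja_i=0$ for all of these. Hence $c'_j$ acts as zero on $Y$. These are the only arrows at $w_j$, so the extension splits.

We check (2). Fix $j$ and put $B=A/Ae_{w_j}A$. The only non-zero paths from $s$ to $t$ in $A$ are $p$ and $q$. In $B$, the path $q$ vanishes and $p$ does not. Let $\partial\colon P_t\to P_s$ be the map of projective $B$-modules given by $p$. It is a minimal presentation of its cokernel, and it spans $\Hom_B(P_t,P_s)$, so \eqref{eq:rigid} holds.

The map $\Hom(\partial,Y)$ is the action $Y_s\to Y_t$ of $p$. It is bijective for $Y=M$. It is also bijective for $Y=S_i$ with $i\neq j$, since both spaces are then zero. A non-zero proper submodule $Y$ of $M$ has $Y_s=0$ and $Y_t\neq0$. So (2) follows from Lemma \ref{lem:test}.
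\end{proof}

\subsection{Picture groups of large cohomological dimension}\label{sub:cd}

Fix $r\geq2$. Consider the quiver with vertices $s_i,m_i,t_i$ for $i\in\ZZ/r$, and with two arrows
\[
s_i\xrightarrow{\ a_x\ }m_j\xrightarrow{\ b_x\ }t_{i+j}
\]
for each $x=(i,j)\in(\ZZ/r)^2$. Let $C_r$ be its path algebra modulo all paths $a_xb_y$ with $x\neq y$. It has rank $3r$ and radical cube zero. Put $p_x=a_xb_x$ and $M_x=M(p_x)$. Any two of $i$, $j$ and $i+j$ determine $x$, so the supports of two different modules $M_x$ share at most one vertex.

\begin{lemma}\label{lem:pairs}
For $x\neq y$, the modules $M_x$ and $M_y$ are independent bricks, and $\Filt\{M_x,M_y\}$ is $\tau$-perpendicular.
\end{lemma}
\begin{proof}
The image of a non-zero map between two of the modules $M_z$ has its top at a source and its socle at a sink. So the image has length three, and the map is an isomorphism. The arrow $a_x$ acts as zero on $M_y$ but not on $M_x$. Thus $M_x$ and $M_y$ are bricks with no non-zero maps between them.

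Let $0\to M_y\to Y\to M_x\to0$ be exact, let $s$ be the source of $a_x$, and let $u\in Y_s$ lift a generator of $M_x$. The module $M_x$ is the quotient of $P_s$ by the submodule generated by the arrows $a_z$ starting at $s$ with $z\neq x$. So it suffices to choose $u$ such that $ua_z=0$ for all these arrows.

Each such $ua_z$ lies in $M_y$ at a middle vertex, where it can be non-zero only if $ua_zb_y\neq0$. For $z\neq y$ we have $a_zb_y=0$, hence $ua_z=0$. If $a_y$ starts at $s$, there is $u'\in(M_y)_s$ with $u'a_y=ua_y$, and we replace $u$ by $u-u'$. This does not change the other products. Hence the sequence splits.

Let $B$ be the quotient of $C_r$ by the vertices outside the supports of $M_x$ and $M_y$. The support of any other $M_z$ has at most two vertices in the union of these supports, so $p_z=0$ in $B$. Let $R_0$ be the direct sum of the indecomposable projective $B$-modules at the sources of $p_x$ and $p_y$, where a common source is taken only once. Define $R_1$ in the same way from the targets. Then $\Hom_B(R_1,R_0)$ has basis $p_x,p_y$.

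Put $\partial=p_x+p_y$. The module $R_1$ is a sum of pairwise non-isomorphic simple modules, and $\partial$ is non-zero on each of them. So $\partial$ is injective. Its image lies in the radical, so it is a minimal presentation. The paths $p_x$ and $p_y$ have different sources or different targets. Composing $\partial$ with the corresponding idempotents gives $p_x$ and $p_y$, which proves \eqref{eq:rigid}.

The map $\Hom(\partial,M_x)$ is a non-zero map between one-dimensional spaces. For a non-zero proper submodule $Y$ of $M_x$, we have $\Hom(R_0,Y)=0$ and $\Hom(R_1,Y)\neq0$. The same holds for $M_y$, and Lemma \ref{lem:test} applies.
\end{proof}

\begin{theorem}\label{thm:cd}
The picture group $G(C_r)$ contains a free abelian subgroup of rank $r^2$. Hence its cohomological dimension is at least $r^2=|C_r|^2/9$. For $r\geq4$, it is not the fundamental group of any aspherical CW-complex of dimension at most $|C_r|$.
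\end{theorem}
\begin{proof}
By Lemmas \ref{lem:pairs} and \ref{lem:signs}, each $\Filt M_x$ is an object of $\fW(C_r)$, with morphisms $\varphi_x^+,\varphi_x^-\colon\Filt M_x\to0$ such that $\cT(\varphi_x^+)=\Filt M_x$ and $\cT(\varphi_x^-)=0$. Let $\gamma_x\in G(C_r)$ be the loop which runs backwards along $\varphi_x^-$ and then forwards along $\varphi_x^+$.

Let $\mathcal K$ be the category with two objects and two parallel non-identity morphisms, whose classifying space is a circle. For $x\neq y$, the morphisms given by Lemma \ref{lem:signs} between $\Filt\{M_x,M_y\}$, $\Filt M_x$, $\Filt M_y$ and $0$ form a functor $\mathcal K\times\mathcal K\to\fW(C_r)$, by Lemma \ref{lem:composition} and \eqref{eq:disjoint}. This is a map from a torus to $X(C_r)$ which sends the two coordinate circles to $\gamma_x$ and $\gamma_y$. So the elements $\gamma_x$ commute pairwise.

By \eqref{eq:elementary}, the homomorphism $G(C_r)\to H_{M_x}$ defined by $\rho_{M_x}$ sends $\gamma_x$ to $1+E_{3,0}$, which has infinite order, and sends $\gamma_y$ to $1$ for $y\neq x$. Hence the $\gamma_x$ form a basis of a free abelian group of rank $r^2$.

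The remaining claims follow because cohomological dimension does not increase on passing to a subgroup, and because $r^2>3r$ for $r\geq4$.
\end{proof}

\begin{remark}
The algebras $A_d$ and $\overline A_d$ have the Kronecker algebra as a quotient, and $C_r$ has a hereditary quotient of type $\widetilde A_3$. So all of them are $\tau$-tilting infinite. The smallest rank among our non-aspherical examples is five, attained by $\overline A_2$. We do not claim that this is the least possible rank.
\end{remark}

\end{document}
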